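# Perfect revivals of a many-body seesaw beyond the two-level regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose–Hubbard chain rocked at a frequency commensurate with its gap has been found numerically to return close to its initial state. This was explained by a first-order calculation with two levels. We prove that the return becomes perfect at large particle number, and that it does not require confinement to two levels. The proof covers the dilute limit at every repulsive coupling and the hard-core chain at every filling. We obtain the return probability at all times and to all orders in the drive. A perfect revival occurs if and only if the frequency, in units of the gap, is rational and not an odd integer. No effective field theory is assumed. The main step is to compute the dipole matrix elements between all low-lying Bethe states of the interacting gas in a box. The scaling of the center-of-mass motion follows from the same solution.

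---

Revivals under periodic driving are easily understood for one degree of freedom. The simplest example is the forced oscillator

$$H=\Omega a^\dagger a-F\sin(\omega t)(a+a^\dagger).\tag{1}$$

Up to a phase, its propagator is $e^{za^\dagger-z^*a}e^{-i\Omega t a^\dagger a}$, where

$$z(t)=F\,\frac{\Omega\sin\omega t+i\omega(\cos\omega t-e^{-i\Omega t})}{\Omega^2-\omega^2}.\tag{2}$$

If $\omega/\Omega\neq1$ is rational, the state returns exactly, however large $F$ is. The same holds for a gas in a harmonic trap, whose center of mass decouples [1]. Between hard walls there is no such decoupling. Nevertheless, Xu *et al.* [2] observed returns with overlap above 93% in a rocked Bose–Hubbard chain. They attributed them to nutation within the two lowest levels, at sufficiently high frequency.

A different explanation is suggested by Luttinger-liquid theory, in which the phonons of a box are equally spaced [3]. This spacing underlies revivals after conformal quenches [4] and the recurrences seen in box-trapped superfluids [5]. Periodic drives have also been solved within that effective theory [6]. Less is known from the microscopic Hamiltonian. Kozlowski and Maillet derived free-boson correlations from hypotheses on form factors, modeled on periodic integrable systems [7]. Fidelity recurrences of the Lieb–Liniger ring were established at zero and infinite coupling and studied numerically in between [8]. The driven echo is known for hard-core bosons in a harmonic trap [9]. We know of no proof of driven revivals in a box at finite coupling.

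Here we give such a proof, with three results. (I) The return probability has a closed form to all orders in the drive, and its revivals are perfect. They persist when the weight of the two lowest levels is arbitrarily small at intermediate times. (II) The frequencies that give perfect revivals are classified completely. There is no lower threshold, but the odd multiples of the gap are excluded. (III) Between low-lying states, the dipole operator of the interacting gas converges to a linear boson field. This fact, which the effective theory assumes, takes most of the work.

*Physical model and main result.* We consider $N$ bosons on an open chain,

$$H(t)=-J\sum_{i=1}^{L-1}(b_i^\dagger b_{i+1}+\text{h.c.})+\frac U2\sum_{i=1}^Ln_i(n_i-1)+\alpha\sin(\omega t)X,\tag{3}$$

with $X=\sum_i(i-\frac{L+1}2)n_i$. Let $|0\rangle$ and $|1\rangle$ be the two lowest states of $H(0)$, let $\Delta$ be their spacing, and put $X_1=|\langle1|X|0\rangle|$. We define

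$$\beta=\omega/\Delta,\qquad g=\alpha X_1/\Delta,\qquad s=t\Delta,\qquad T_0=2\pi/\omega.$$

The system starts in $|0\rangle$, and $P(t)=\langle0|\psi(t)\rangle$. We treat two regimes.

(a) *Dilute gas.* The coupling $\gamma=U(L+1)/(2JN)$ has any fixed value in $(0,\infty)$. We let $L\to\infty$ and then $N\to\infty$.

(b) *Hard-core chain.* Here $U=\infty$ and $N\to\infty$, with $N/L$ tending to any filling in $(0,1)$.

**Theorem.** Fix any $g>0$ and $\beta>0$. In both regimes $|P(t)|^2\to e^{-\Lambda(s)}$, uniformly for bounded $s$, where

$$\Lambda(s)=g^2\sum_{n=1,3,5,\dots}\frac{(n\sin\beta s-\beta\sin ns)^2+\beta^2(\cos\beta s-\cos ns)^2}{n^3(n^2-\beta^2)^2}.\tag{4}$$

A term with $n=\beta$ is understood as a limit. Moreover:

(i) Let $\beta=p/q$ in lowest terms, not an odd integer. Then $|P(t)|\to1$ exactly at the multiples of $T$, where $T=pT_0$ if $pq$ is even and $T=pT_0/2$ if $pq$ is odd.

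(ii) If $\beta$ is irrational or an odd integer, then $\Lambda(s)>0$ for all $s>0$. For odd $\beta$ and integer $k$, $|P(k\beta T_0)|^2\to\exp(-\pi^2g^2k^2/\beta^3)$.

We first reduce Eq. (4) to three static properties and then verify them. Parts (i) and (ii) are proved at the end.

*Mapping to forced oscillators.* In both regimes the eigenstates of $H(0)$ carry integer labels $0<I_1<\dots<I_N$. We write $I_j=j+\nu_{N+1-j}$, where $\nu$ is a partition of size $|\nu|$. Regarding the labels as occupied fermion levels embeds all these Hilbert spaces in one Fock space with basis $|\nu\rangle$.

By the boson–fermion correspondence (see, e.g., Ref. [7]), the operators $a_n^\dagger=n^{-1/2}\sum_Ic_{I+n}^\dagger c_I$ are canonical bosons on this space, and $h=\sum_nna_n^\dagger a_n$ has eigenvalue $|\nu|$. Put

$$x=-\sum_{n\ \rm odd}n^{-3/2}(a_n+a_n^\dagger).$$

The three properties, for fixed $\nu$ and $\nu'$, are as follows.

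(A) $(E_\nu-E_0)/\Delta\to|\nu|$, and the energies increase under inclusion of partitions.

(B) $X_{\nu\nu'}/X_1\to\langle\nu|x|\nu'\rangle$.

(C) $\sum_\nu(E_\nu-E_{\nu'})|X_{\nu\nu'}|^2=O(X_1^2\Delta)$.

Let $h_N=(H(0)-E_0)/\Delta$ and $x_N=X/X_1$. Every partition with $|\nu|>R$ contains one of size $R+1$. So (A) gives $h_N\ge R$ on all such states once $N$ is large. The negative terms in (C) are finite in number and bounded. Hence

$$\limsup_N\sum_{|\nu|>R}|\langle\nu|x_N|\nu'\rangle|^2=O(1/R).$$

Together with (B), this shows that $x_N|\nu'\rangle\to x|\nu'\rangle$ in norm.

The Hamiltonian $h+g\sin(\beta s)x$ is a sum of oscillators (1). It takes the vacuum to a coherent state $\psi_\infty(s)$. For odd $n$, the amplitudes are

$$z_n=\frac g{n^{3/2}}\,\frac{n\sin\beta s+i\beta(\cos\beta s-e^{-ins})}{n^2-\beta^2}.\tag{5}$$

Let $\Pi$ project on $|\nu|\le R$. Then $\Pi\psi_\infty$ solves the $N$-particle Schrödinger equation up to the remainder

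$$(h_N-h)\Pi\psi_\infty+g\sin(\beta s)\big[(x_N-x)\Pi+(x\Pi-\Pi x)\big]\psi_\infty .$$

The first two terms vanish as $N\to\infty$ at fixed $R$. The commutator term vanishes as $R\to\infty$, because $x(h+1)^{-1/2}$ is bounded and $\sum_nn|z_n|^2<\infty$. Both limits are uniform for bounded $s$.

By unitarity, $\|\psi-\Pi\psi_\infty\|$ is at most the time integral of the norm of the remainder. Thus $\psi\to\psi_\infty$ in norm, and $|P|^2\to\exp(-\sum_n|z_n|^2)$. This is Eq. (4). The same argument applies to any initial state $|\nu\rangle$.

*Hard-core chain.* The Jordan–Wigner transformation gives free fermions with energies $-2J\cos[\pi I/(L+1)]$. This yields (A), with $\Delta$ of order $J/L$. The one-body elements of $X$ vanish for even $I-I'$. For odd $I-I'$ they equal

$$-\frac1{2L+2}\Big[\csc^2\frac{\pi(I-I')}{2L+2}-\csc^2\frac{\pi(I+I')}{2L+2}\Big].$$

Near the Fermi level this is $-2L/[\pi^2(I-I')^2]+O(1)$, which gives (B). The sum in (C) equals $-E_{\nu'}/2\le JN$. This settles regime (b).

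*Spectrum of the dilute gas.* Take the lattice spacing to be $\ell/(L+1)$ with $\ell=N$, and the energy unit to be $J\ell^2/(L+1)^2$. Up to a constant, $H(0)$ is then the finite-difference version of the Lieb–Liniger Hamiltonian [10]

$$H_0=-\sum_j\partial_j^2+2\gamma\sum_{i<j}\delta(x_i-x_j)$$

with hard walls at $0$ and $\ell$, and $X$ becomes $\sum_j(x_j-\ell/2)$. At fixed $N$ the limit $L\to\infty$ is the standard continuum limit. The quadratic forms converge, and so do the eigenvalues, the eigenspaces and the evolution under the bounded tilt. It therefore suffices to prove (A)–(C) for $H_0$.

For $x_1<\dots<x_N$, Gaudin's wave functions [11] are

$$\Psi_\mu(x)=d(-i\partial)\det[\sin\mu_kx_l],\qquad d(k)=\prod_{i<j}\big[k_i^2-(k_j-i\gamma)^2\big].$$

They are real for real $\mu$, and they satisfy the contact conditions and vanish at the left wall. The function $\Psi_\lambda$ also vanishes at the right wall when $\vartheta_\lambda(\lambda_j)=\pi I_j$, where

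$$\vartheta_\lambda(z)=z\ell+\sum_l\Big[\arctan\frac{z-\lambda_l}\gamma+\arctan\frac{z+\lambda_l}\gamma\Big]-\arctan\frac{2z}\gamma .\tag{6}$$

Its energy is $\sum_j\lambda_j^2$. These equations have a unique solution for all real labels, because they derive from a strictly convex action.

For integer labels $0<I_1<\dots<I_N$, the functions $\Psi_\lambda$ form an orthogonal basis. This is Theorem 2.1 of Ref. [12], stated there for repulsive Robin walls. It passes to hard walls because the quadratic forms increase to the Dirichlet form. The eigenvalues then converge with their multiplicities, and the Bethe roots converge as well.

Put $K(z)=\gamma/(z^2+\gamma^2)$. The Jacobian of the Bethe equations is

$$G_{jk}=D_j\delta_{jk}-\mathcal K_{jk},\qquad D_j=\vartheta_\lambda'(\lambda_j),\qquad\mathcal K_{jk}=K(\lambda_j-\lambda_k)-K(\lambda_j+\lambda_k).$$

The function $\vartheta_\lambda$ is odd, with $N-2/\gamma\le\vartheta_\lambda'\le N+2N/\gamma$ and $\vartheta_\lambda''=O(N)$. For large $N$, therefore, $\lambda_j$ is positive and comparable to $I_j/N$. It follows that $0\le\mathcal K_{jk}\le1/\gamma$ and $D_j-\sum_k\mathcal K_{jk}\ge N$.

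Hence $G^{-1}$ has nonnegative entries and row sums at most $1/N$. The identity $G^{-1}=D^{-1}+G^{-1}\mathcal KD^{-1}$ then gives

$$(G^{-1})_{jk}=\delta_{jk}/D_j+O(N^{-2}).\tag{7}$$

The same statements hold for every principal submatrix of $G$. With $y=G^{-1}\lambda$, differentiation of the Bethe equations gives

$$\frac{\partial\lambda}{\partial I}=\pi G^{-1},\qquad\frac{\partial\lambda}{\partial\ell}=-y,\qquad\frac{\partial E}{\partial I_j}=2\pi y_j>0.\tag{8}$$

This proves the monotonicity in (A).

Now restrict to $|\nu|\le R$. Constants in the large-$N$ estimates depend only on $R$ and $\gamma$. Move the labels linearly from the ground state to $\nu$. By Eqs. (7) and (8), the top $R$ roots move by $O(1/N)$ and the others by $O(N^{-2})$. So the roots $\lambda$ and $\mu$ of any two such states obey

$$\sum_j|\lambda_j-\mu_j|=O(1/N).\tag{9}$$

Along the path $y=O(1/N)$, while $D_j$ changes by $O(1)$ and $\mathcal K_{jk}$ by $O(1/N)$. Thus each $y_j$ changes by $O(N^{-2})$. Also $y_j=u(\lambda_j)/\vartheta_\lambda'(\lambda_j)$, where

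$$u(z)=z+\sum_k[K(z-\lambda_k)-K(z+\lambda_k)]\,y_k\tag{10}$$

has a bounded derivative.

Let $y_*$ and $D_*$ be the ground-state values of $y_N$ and $D_N$. For the top $R$ roots we obtain $y_j=y_*+O(N^{-2})$ and $D_j=D_*+O(1)$. Since $y_*\ge\lambda_N/D_*$, it is of exact order $1/N$. Integration of Eq. (8) gives

$$E_\nu-E_0=2\pi y_*|\nu|+O(N^{-2}).\tag{11}$$

This is the expected conformal spectrum [3, 13], and it completes (A).

*Overlap of Bethe states.* Let $Q_\lambda(z)=\prod_l(z^2-\lambda_l^2)$. For real $z$, Eq. (6) gives

$$(-1)^Ne^{iz\ell}\,\frac{Q_\lambda(z-i\gamma)}{\gamma+2iz}=w_\lambda(z)e^{i\vartheta_\lambda(z)},\qquad w_\lambda>0.$$

Define

$$\kappa_j(z)=\frac{2\lambda_j}{(z-i\gamma)^2-\lambda_j^2},\qquad f_j(z)={\rm Im}\Big\{e^{i\vartheta_\lambda(z)}\Big[\frac{2\lambda_j}{z^2-\lambda_j^2}-\kappa_j(z)\Big]\Big\}.$$

Since ${\rm Im}\,\kappa_j(z)=K(z-\lambda_j)-K(z+\lambda_j)$, we have $f_j(\lambda_k)=(-1)^{I_k}G_{kj}$.

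**Lemma.** If $\lambda$ labels an eigenstate and $\mu$ is real, the scalar product in the box satisfies

$$\frac{\langle\Psi_\lambda|\Psi_\mu\rangle}{\langle\Psi_\lambda|\Psi_\lambda\rangle}=W_{\lambda\mu}\frac{\det[f_j(\mu_k)]}{\det[f_j(\lambda_k)]},\qquad W_{\lambda\mu}=\prod_k\frac{w_\lambda(\mu_k)}{w_\lambda(\lambda_k)}.\tag{12}$$

This is the Bose-gas form of Slavnov's determinant, which is known for open spin chains [14]. We give a direct proof.

We use the Plancherel theorem on the half-line, which is the odd sector of the root system $D_N$ in Ref. [15]. It states that $F\mapsto\int F\Psi_\mu\,dx$ is, up to a constant, unitary from $L^2(0<x_1<\dots<x_N)$ onto $L^2(0<\mu_1<\dots<\mu_N;\,|d(\mu)|^{-2}d\mu)$.

*Proof.* Up to a constant factor, $w_\lambda f_j$ equals $e_j(z)-e_j(-z)$, where

$$e_j(z)=\frac{e^{iz\ell}Q_\lambda(z-i\gamma)}{(z^2-\lambda_j^2)[(z-i\gamma)^2-\lambda_j^2]}.$$

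The Bethe equations cancel the poles at $\pm\lambda_j$ in this difference. So $\Phi(\mu)=\det[w_\lambda(\mu_k)f_j(\mu_k)]$ is entire, antisymmetric, and odd in each variable.

The denominator of $e_j$ is a quadratic polynomial in $v=(z-i\gamma/2)^2$. Therefore

$$\det[e_j(k_l)]=e^{i\ell\sum_lk_l}\prod_{i<j}(v_j-v_i)\,\frac{\mathcal P(v)}{\prod_lQ_\lambda(k_l)},$$

where the polynomial $\mathcal P$ has degree at most $N-1$ in each $v_l$. Summing over $k_l=\pm\mu_l$ gives, for complex $\mu$,

$$|\Phi(\mu)|\le C_\lambda\prod_l\frac{e^{\ell|{\rm Im}\,\mu_l|}}{(1+|\mu_l|)^2}\prod_{i<j}(1+|\mu_i-\mu_j|)(1+|\mu_i+\mu_j|).$$

Near the canceled poles this bound follows from the maximum principle. Thus $\Phi/|d|$ is square integrable, and $\Phi$ is the transform of

$$F(x)\propto\int_{\mathbb R^N}e^{ik\cdot x}\,\frac{\Phi(k)}{d(-k)}\,dk.$$

For $x_N>\ell$ we close the $k_N$ contour in the upper half-plane, where $d(-k)$ has no zeros, and find $F=0$. So $F$ is supported in the box, and $\Phi(\mu)=\int F\Psi_\mu\,dx$ for every real $\mu$ by continuity.

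Now let $\mu\ne\lambda$ label another eigenstate. Define $r_j$, not all zero, by

$$\sum_j\frac{2\lambda_jr_j}{z^2-\lambda_j^2}=\frac{Q_\mu(z)}{Q_\lambda(z)}-1.$$

Then

$$w_\lambda\sum_jr_jf_j=Q_\mu\,\frac{w_\lambda\sin\vartheta_\lambda}{Q_\lambda}-w_\mu\sin\vartheta_\mu .$$

The right side vanishes at every $\mu_k$, so $\Phi(\mu)=0$. By completeness $F\propto\Psi_\lambda$. The constant is nonzero because $\det G>0$. ∎

*Dipole matrix elements from a moving wall.* Let $\nu$ have roots $\lambda_j$ and labels $I_j$, and let $\nu'$ have roots $\mu_k$ and labels $I'_k$. We normalize $\Psi_\lambda$ and $\Psi_\mu$ by positive factors to obtain $|\nu\rangle$ and $|\nu'\rangle$.

The mirror image of $\Psi_\mu$ contains the same plane waves and obeys the same boundary conditions, which fix the ratios of the coefficients. Hence

$$\Psi_\mu(x_1,\dots,x_N)=\pm\Psi_\mu(\ell-x_N,\dots,\ell-x_1).\tag{13}$$

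By continuity from $\gamma=\infty$, the sign relative to the ground state is $(-1)^{|\nu'|}$. So $X_{\nu\nu'}=0$ unless $n=|\nu|-|\nu'|$ is odd, which we now assume.

Let a dot denote the derivative with respect to the box length, acting only on $\mu$. Differentiate Eq. (13), project on $\Psi_\lambda$, and use $[H_0,X]=-2\sum_j\partial_j$. This gives the exact relation

$$(E_\nu-E_{\nu'})X_{\nu\nu'}=4A_{\nu\nu'},\qquad A_{\nu\nu'}=\frac{\langle\Psi_\lambda|\dot\Psi_\mu\rangle}{\|\Psi_\lambda\|\,\|\Psi_\mu\|}.\tag{14}$$

In particular, $A_{\nu'\nu}=-A_{\nu\nu'}$.

Put $\delta_k=\vartheta_\lambda(\mu_k)-\pi I'_k$. We index the matrix $(-1)^{I'_k}f_j(\mu_k)$ by the labels $I'=I'_k$ and $I=I_j$:

$$M_{I'I}=\sin\delta_k\Big[\frac1{\mu_k-\lambda_j}-\frac1{\mu_k+\lambda_j}-{\rm Re}\,\kappa_j(\mu_k)\Big]-\cos\delta_k\,{\rm Im}\,\kappa_j(\mu_k).$$

Orthogonality gives $\det M=0$. Equation (12) therefore yields

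$$A_{\nu\nu'}=\frac{\|\Psi_\lambda\|}{\|\Psi_\mu\|}W_{\lambda\mu}B_{\nu\nu'},\qquad B_{\nu\nu'}=-\frac{(\det M)^{\cdot}}{\det G},\tag{15}$$

where $G$ belongs to the state $\nu$.

We now estimate the entries of $M$. By Eq. (9), the odd function $\vartheta_\lambda-\vartheta_\mu$ has derivative $O(1/N)$, so $\delta_k=O(\mu_k/N)$. By Eq. (8), $\dot\mu_k=O(1/N)$ and $\dot\delta_k=O(1)$, with $\dot\delta_k=-y_*D_*+O(1/N)$ for the top $R$ roots. The mean value theorem gives

$$\mu_k-\lambda_j=\frac{\pi(I'-I)+\delta_k}{\vartheta_\lambda'(\xi)},$$

with $\xi$ between the two roots.

Call a label common (c) if it occurs in both states, and exceptional (e) otherwise. Each state has the same number $m\ge1$ of exceptional labels, all within $R$ of $N$. Substitution of the relations above gives four estimates:

1. $M_{cc}=G_{cc}+\mathcal E$, where $\mathcal E_{II}=O(1/N)$ and $\mathcal E_{I'I}=O(1/|I'-I|)$ for $I'\neq I$.
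2. All entries of $M_{ce}$, $M_{ec}$ and $M_{ee}$ are $O(1)$.
3. All entries satisfy $\dot M_{I'I}=O\big(N/(1+|I'-I|)\big)$.
4. For exceptional labels, $\dot M_{I'I}=y_*D_*^2/[\pi(I-I')]+O(1)$.

The absolute row and column sums of $\mathcal E$ are $O(\ln N)$, so those of $M_{cc}^{-1}$ are $O(1/N)$. By Eq. (7), $G_{cc}^{-1}\mathcal E$ has trace $O(\ln N/N)$ and squared Hilbert–Schmidt norm $O(1/N)$. The Schur complement of $G_{cc}$ in $G$ is $D_*$ times the identity, up to entries $O(1)$. Consequently

$$\frac{\det M_{cc}}{\det G}=D_*^{-m}\,[1+O(\ln N/N)].$$

Next write $\det M=\sigma\det M_{cc}\det S$. Here $\sigma$ is the sign from moving the exceptional rows and columns to the end, and

$$S=M_{ee}-M_{ec}M_{cc}^{-1}M_{ce}.$$

The entries of $M_{ec}M_{cc}^{-1}$ and $M_{cc}^{-1}M_{ce}$ are $O(1/N)$. Estimates 2 and 3 then give $S=O(1)$ and $\dot S=\dot M_{ee}+O(\ln N)$. Since $\det S=0$, only the derivative of $\det S$ contributes to Eq. (15).

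For $m\ge2$ that derivative is $O(N)$, so $B_{\nu\nu'}=O(1/N)$. For $m=1$, the exceptional labels $I=I_j$ and $I'=I'_k$ satisfy $I-I'=n$, and $\sigma=(-1)^{j+k}=\langle\nu|c_I^\dagger c_{I'}|\nu'\rangle$. Both cases are summarized by

$$B_{\nu\nu'}=-\frac{y_*D_*}{\pi n}\Big\langle\nu\Big|\sum_Ic_{I+n}^\dagger c_I\Big|\nu'\Big\rangle+O\Big(\frac{\ln N}N\Big).\tag{16}$$

The norms in Eq. (15) drop out when we multiply it by the same equation with $\nu$ and $\nu'$ exchanged:

$$A_{\nu\nu'}^2=-W_{\lambda\mu}W_{\mu\lambda}\,B_{\nu\nu'}B_{\nu'\nu}.$$

The function $\chi=\ln(w_\lambda/w_\mu)$ has derivative $O(1/N)$ by Eq. (9). Therefore

$$\ln(W_{\lambda\mu}W_{\mu\lambda})=\sum_k[\chi(\mu_k)-\chi(\lambda_k)]=O(N^{-2}).$$

By Eq. (15), $A_{\nu\nu'}$ has the sign of $B_{\nu\nu'}$. Hence $A_{\nu\nu'}$ also obeys Eq. (16). With Eqs. (11) and (14), we arrive at

$$X_{\nu\nu'}=-\frac{2D_*}{\pi^2n^2}\Big\langle\nu\Big|\sum_Ic_{I+n}^\dagger c_I\Big|\nu'\Big\rangle+O(\ln N).\tag{17}$$

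Thus $X_1=2D_*/\pi^2+O(\ln N)$ is of order $N$, and (B) holds with error $O(\ln N/N)$. The sum in (C) equals $N$ by the $f$-sum rule, and $X_1^2\Delta$ is of order $N$. This proves Eq. (4) in regime (a).

*Dependence of the displacement on the parameters.* In the dilute gas, $X_1$ is fixed by the gap. The ground-state roots are equally spaced in $\vartheta_\lambda$, so sums over them may be replaced by integrals. Put $Z=\vartheta_\lambda'/N$, and let $\hat K$ be the integral operator with kernel $K/\pi$ on $[-\lambda_N,\lambda_N]$. Up to errors $O(1/N)$, Eqs. (6) and (10) give

$$(1-\hat K)Z=1,\qquad\int Z\,dz=2\pi,$$

$$(1-\hat K)u'=1-\frac{u(\lambda_N)}\pi\,[K(z-\lambda_N)+K(z+\lambda_N)].$$

Integrating the last equation against $Z$ gives $u(\lambda_N)Z(\lambda_N)\to\pi$, a known Lieb–Liniger identity [13]. It means that $y_*D_*^2/N\to\pi$. In lattice units,

$$X_1^2\simeq\frac{8JN}{\pi^2\Delta},\qquad g\simeq\alpha\sqrt{\frac{8JN}{\pi^2\Delta^3}}.\tag{18}$$

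Equation (4) therefore has no fitting parameter once the gap is known.

The states $|\nu\rangle$ span a core for $x$, so $x_N\to x$ in the strong resolvent sense. The distribution of $X/X_1$ thus tends to a Gaussian centered at $-2\sum_nn^{-3/2}{\rm Re}\,z_n$. For large integer $\beta$ and bounded $s$, this center is

$$-\frac{2g}\beta\Big[\sum_{n\ \rm odd}\frac{\sin ns}{n^3}+O(1/\beta)\Big].$$

The sum has extrema $\pm\pi^3/32$. The center of mass $X/N$ therefore oscillates with amplitude

$$X_c\simeq\frac{\pi\alpha J}{2\beta\Delta^2}.\tag{19}$$

At weak coupling the known sound velocity [10] gives $\Delta^2\simeq2\pi^2JUN/L^3$, and so $X_c\simeq\alpha L^3/(4\pi\beta UN)$. The exponents of $(\beta,U,N,L,\alpha)$ are $(-1,-1,-1,3,1)$. The values fitted in Ref. [2], at intermediate coupling and filling, are $(-1.0,-0.8,-1.0,3.0,1.0)$.

*Classification of the frequencies.* It remains to find the zeros of $\Lambda$. Suppose first that $\beta$ is not an odd integer. The $n=1$ term vanishes only if $\cos\beta s=\cos s$ and $\sin\beta s=\beta\sin s$. Since $\beta\ne1$, this forces $s=\pi k$, with $\beta k$ an integer of the same parity as $k$. These conditions make every other term vanish too.

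For irrational $\beta$ they have no solution with $k>0$. For $\beta=p/q$, the integer $k$ must be a multiple of $2q$ if $pq$ is even, and of $q$ if $pq$ is odd. This proves (i). In the second case the first revival comes at half the period given in Ref. [2]. In both cases the limiting propagator at $t=pT_0$ is a pure phase, so every fixed superposition of low-lying states returns as well.

If $\beta$ is an odd integer, the mode $n=\beta$ is resonant:

$$z_\beta=\frac g{2\beta^{3/2}}\Big(\frac{\sin\beta s}\beta-s\,e^{-i\beta s}\Big).$$

This never vanishes for $s>0$. At $s=2\pi k$ all other $z_n$ vanish, so $\Lambda=\pi^2g^2k^2/\beta^3$. This proves (ii) and completes the proof of the theorem. For $\beta\ge3$ these resonances are absent from a two-level model.

The solution also shows when two levels suffice. Take even $\beta$ and $t=T/2$, when the chain is momentarily level. Then

$$\Lambda=4g^2\beta^2\sum_{n\ \rm odd}\frac1{n^3(n^2-\beta^2)^2}.$$

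For large $\beta$ the first mode carries a fraction $8/[7\zeta(3)]\approx0.95$ of this sum. This accounts for the accuracy of the nutation picture at small $g/\beta$. The weight of the two lowest levels, however, is $(1+|z_1|^2)e^{-\Lambda}$, which tends to zero as $g$ grows. The state then leaves these levels almost entirely and still returns with probability one.

To conclude, we have proved that the approximate recovery of the many-body seesaw becomes a perfect revival at large particle number, and we have found all the frequencies at which this happens. The result holds at every repulsive coupling of the dilute gas and at every filling of the hard-core chain.

The values of $g$ and $s$ are arbitrary but fixed as $N$ grows, so the theorem does not describe the heating seen in short chains [2]. Nor does it cover finite $U$ at finite filling, where the numerics of Ref. [2] were done and the model is not integrable. Luttinger-liquid theory predicts (A)–(C) throughout the superfluid phase. A proof of these static properties would extend the theorem to that case.
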